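\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\wsd}{\mathrm{wsd}}
\newcommand{\DS}{\mathrm{DelSave}}
\newcommand{\Del}{\mathrm{Delete}}
\newcommand{\pa}{\partial}

\title{Every $1$-planar graph has weak-strict degeneracy at most $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Li, Wang and Yang proved that IC-planar graphs have weak-strict degeneracy at most $6$. We extend their theorem to arbitrary $1$-plane graphs. Give each vertex the value $5$, add one if it is an end of a crossed edge, and add one more if it is within distance one of a crossing that shares a vertex with another crossing. We prove that the graph is weak-strictly degenerate for these values. When the crossings are independent, this is the theorem of He et al. In general it shows that every $1$-planar graph has weak-strict degeneracy at most $7$, and hence is $7$-choosable, $7$-DP-colorable and $7$-paintable. The choosability bound answers a question of Barr and Biedl. The proof is a Thomassen-type induction in which two spare units at a vertex pay for any number of crossings at that vertex.
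\end{abstract}

\section{Introduction}
Weak degeneracy, due to Bernshteyn and Lee~\cite{BL}, describes a greedy coloring in which each vertex may protect one of its neighbors. As in~\cite{HLWY}, we shift it by one. Let $G$ be a graph and let $f:V(G)\to\mathbb Z$ assign \emph{values} to its vertices. The operation $\Del(u)$ removes $u$ and subtracts one from the value of each neighbor. The operation $\DS(u,w)$ is defined when $w$ is a neighbor of $u$ with smaller current value than $u$. It acts like $\Del(u)$, but leaves the value of $w$ unchanged. We call $G$ \emph{weak-strictly $f$-degenerate} if these operations can remove all vertices while all values, including the initial ones, stay positive. The least constant $f$ for which this is possible is the \emph{weak-strict degeneracy} $\wsd(G)$. It exceeds the weak degeneracy by one, and it is an upper bound for the list chromatic number, the DP-chromatic number and the paint number~\cite{BL}, as well as for the Alon--Tarsi number~\cite{ZZZ}.

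Planar graphs are $5$-choosable by a theorem of Thomassen~\cite{Th}. Bernshteyn, Lee and Smith-Roberge~\cite{BLS} showed that they even satisfy $\wsd(G)\le5$. Their induction is modeled on the one that Dvo\v r\'ak, Lidick\'y and Mohar~\cite{DLM} used for graphs with distant crossings. For a counting version, see~\cite{DS}.

A \emph{$1$-plane graph} is a simple graph drawn in the plane with at most one crossing on each edge, and a graph with such a drawing is \emph{$1$-planar}. We assume throughout that adjacent edges do not cross, since such a crossing can be undone without creating another. Each crossing then has four \emph{vertices}, the ends of its two edges. A crossing is \emph{dependent} if it shares a vertex with another crossing, and a graph is \emph{IC-planar} if it has a $1$-plane drawing with no dependent crossing. IC-planar graphs are $5$-colorable~\cite{KS} and $6$-choosable~\cite{YWWL}. He, Li, Wang and Yang~\cite{HLWY} recently strengthened the latter result to $\wsd(G)\le6$.

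Less is known when crossings may be dependent. Borodin~\cite{Bo} proved that $1$-planar graphs are $6$-colorable. They are $7$-degenerate, which gives $\wsd(G)\le8$, and some of them are $7$-regular~\cite{FM}. Wang and Lih~\cite{WL} proved that the vertices and faces of a plane graph can be colored simultaneously from lists of size $7$, so optimal $1$-planar graphs are $7$-choosable. Their result is sometimes quoted for all $1$-planar graphs, but Barr and Biedl~\cite{BB} pointed out that it does not cover, for instance, those containing $K_6$. They asked whether every $1$-planar graph is $7$-choosable.

Our main result removes the independence hypothesis from the theorem of He et al., at a cost of one unit that is paid only near dependent crossings. We write $[A]$ for $1$ if the statement $A$ is true and $0$ if it is false.

\begin{theorem}\label{thm:main}
Let $G$ be a $1$-plane graph, and let $W$ be the set of vertices of its dependent crossings. Then $G$ is weak-strictly $f$-degenerate, where
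\[
f(v)=5+[\,v\text{ is an end of a crossed edge}\,]+[\,v\in W\cup N(W)\,].
\]
\end{theorem}

The case $W=\emptyset$ gives the main theorem of~\cite{HLWY}. Since $f\le7$ always holds, we also obtain the following.

\begin{corollary}\label{cor:main}
Every $1$-planar graph has weak-strict degeneracy at most $7$. In particular, it is $7$-choosable, $7$-DP-colorable and $7$-paintable, and its Alon--Tarsi number is at most $7$.
\end{corollary}

We have not determined the optimal constants. The graph $K_6$ shows that the best bound in Corollary~\ref{cor:main} is $6$ or $7$, and $K_5$ shows that the best bound for IC-planar graphs is $5$ or $6$. Both questions remain open; see Remark~\ref{rem:six}.

We follow the method of~\cite{BLS,HLWY}. The precolored path, the independent set of boundary vertices with small values, and the sequences of operations in Section~\ref{sec:end} go back to~\cite{DLM,BLS}. From~\cite{HLWY} we take the marked faces, the extra unit on an independent crossing, and the rule for deleting vertices of marked faces. That argument spends one unit per crossing at a vertex, which is too much when crossings overlap. The new idea is to let a vertex pay for a crossing only when it becomes the apex of a boundary triangle, and to show that it need not pay again before it reaches the boundary. This requires cutting the graph along crossed edges, which we handle by placing \emph{loads} on the precolored path.

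\section{Preliminaries}
We use four elementary facts. Inequalities between functions are pointwise.

\begin{lemma}[{\cite[Lemma~2.1]{BL}}]\label{lem:mono}
A weak-strictly $f$-degenerate graph is weak-strictly $g$-degenerate for every $g\ge f$.
\end{lemma}

\begin{lemma}[subgraphs; {\cite[Lemma~2.2]{HLWY}}]\label{lem:sub}
Every subgraph of a weak-strictly $f$-degenerate graph is weak-strictly $f$-degenerate.
\end{lemma}

\begin{lemma}[concatenation]\label{lem:cat}
Let $A_1,\dots,A_r$ partition $V(G)$. Suppose that each $G[A_i]$ is weak-strictly $g_i$-degenerate, where $g_i(v)\le f(v)-|N(v)\cap(A_1\cup\dots\cup A_{i-1})|$. Then $G$ is weak-strictly $f$-degenerate.
\end{lemma}
\begin{proof}
Remove the sets in order. Until the turn of $A_i$ comes, its values are at least $g_i\ge1$, so Lemma~\ref{lem:mono} applies to it.
\end{proof}

\begin{lemma}[postponement; {\cite[Lemma~2.3]{HLWY}}]\label{lem:post}
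If $f(v)>\deg_G(v)$ and $G-v$ is weak-strictly $f$-degenerate, then so is $G$.
\end{lemma}
\begin{proof}
The value of $v$ stays positive while $G-v$ is removed, so $v$ can be removed last.
\end{proof}

\section{From $1$-planar graphs to marked plane graphs}
The \emph{diagonals} of a face $[a\,c\,b\,d]$ bounded by the $4$-cycle $acbd$ are the pairs $ab$ and $cd$.

\begin{definition}
A \emph{marked plane graph} $(H,\F,W)$ consists of a loopless plane multigraph $H$, a set $\F$ of inner faces bounded by $4$-cycles, and a set $W\subseteq V(H)$. The faces in $\F$ are \emph{marked}, the vertices in $W$ are \emph{heavy}, and the other vertices are \emph{light}. We require the following.
\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item The diagonals of the marked faces are distinct pairs, and none of these pairs is adjacent in $H$.
\item A marked face either has four heavy vertices, or has four light vertices and shares none of them with another marked face.
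\end{enumerate}
We write $G=G(H,\F)$ for the simple graph whose edges are the pairs adjacent in $H$ and the diagonals of the marked faces.
\end{definition}

Neighbors, degrees and the relation $\sim$ refer to $G$; for $H$ we speak of \emph{$H$-neighbors}. We draw the diagonals inside their faces, so two edges of $G$ cross only if they are the diagonals of one marked face. The set of vertices on the outer face is $\pa(H)$, and the other vertices are \emph{interior}. For a light vertex $v$ put
\[
\spc(v)=[\,v\text{ lies on a marked face}\,],\qquad b(v)=\spc(v)+[\,v\text{ has a heavy neighbor}\,].
\]
Finally, let $\varphi(v)=7$ if $v$ is heavy and $\varphi(v)=5+b(v)$ if $v$ is light.

\begin{lemma}\label{lem:reduction}
Let $G_0$ be a $1$-plane graph, with $W$ and $f$ as in Theorem~\ref{thm:main}. There is a marked plane graph $(H,\F,W)$ on $V(G_0)$ with $G_0\subseteq G(H,\F)$ and $\varphi\le f$.
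\end{lemma}
\begin{proof}
For each crossing of edges $ab$ and $cd$, draw new edges $ac$, $cb$, $bd$, $da$ close to the four half-edges, even if this creates parallel edges. Then erase $ab$ and $cd$, and mark the resulting face. The diagonals are distinct because $G_0$ is simple. As long as some marked face has a diagonal that is adjacent in $H$, unmark the face and draw its other diagonal as an edge inside it. At the end (M1) holds, and (M2) follows from the definition of $W$. An edge of $G(H,\F)$ not in $G_0$ joins two vertices of one crossing, so it does not join a light vertex to a heavy one. Hence $\varphi\le f$.
\end{proof}

\begin{definition}[Deleting a set; cf.~\cite{HLWY}]
For $X\subseteq V(H)$, obtain $H_X$ from $H-X$ as follows. Whenever a marked face meets $X$ and has a diagonal avoiding $X$, draw that diagonal as an edge. The marked faces of $H_X$ are the marked faces of $H$ that avoid $X$, and its heavy vertices are those of $W\setminus X$.
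\end{definition}

This is a marked plane graph whose associated graph is $G-X$, and it is simple if $H-X$ is. The new edges lie inside old marked faces, which gives the following facts.
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item\label{T1} Surviving vertices and edges of the outer face stay on the outer face. An inner face bounded by a cycle that avoids $X$ stays an inner face.
\item\label{T2} A surviving $H$-neighbor of a vertex of $X\cap\pa(H)$ lies in $\pa(H_X)$.
\item\label{T3} The number $b(v)$ does not increase, and it decreases if $v$ is light and lies on a marked face meeting $X$.
\item\label{T4} If a marked face $[x\,c\,y\,d]$ meets $X$ only in $x$, and $x\in\pa(H)$, then in $H_X$ the edge $cd$ lies on the outer face and on the inner face $[c\,y\,d]$.
\end{enumerate}

\section{The inductive statement}
Let $(H,\F,W)$ be a marked plane graph with $H$ simple. If an edge of the outer face also lies on an inner face bounded by a triangle, the third vertex of that triangle is the \emph{apex} of the edge. A \emph{frame} consists of $(H,\F,W)$ together with
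\begin{itemize}[itemsep=0pt]
\item a path $S$ in the boundary of the outer face, with at most three vertices and possibly empty, called the \emph{root};
\item a set $L\subseteq E(S)$ of \emph{loaded} edges, each having a heavy apex outside $S$;
\item a set $I\subseteq\pa(H)\setminus S$ that is independent in $G$.
\end{itemize}
A heavy interior vertex $y$ is \emph{hidden} if it is the apex of an edge that is not in $E(S)$ and has two heavy ends. Such an edge is a \emph{base} of $y$.

For $v\notin S$, let $\lambda(v)$ be the number of loaded edges with apex $v$, and put $d(v)=|N(v)\cap S|+\lambda(v)$. Thus $d(v)\le3$ for light $v$ and $d(v)\le5$ for heavy $v$. The \emph{type} $\tau(v)$ is given by the table
\[
\begin{array}{l|cccc}
 & \text{interior, not hidden} & \text{hidden} & \pa(H)\setminus I & I\\ \hline
\text{heavy} & 7 & 6 & 5 & 4\\
\text{light} & 5+b(v) & - & 4+b(v) & 3
\end{array}
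\]
and the value function of the frame is $f=\tau-d$.

\begin{theorem}\label{thm:C}
If a frame satisfies $f\ge1$, then $G-S$ is weak-strictly $f$-degenerate.
\end{theorem}

For $W=\emptyset$ this is the inductive statement of~\cite[Theorem~4.1]{HLWY}, and for $W=\F=\emptyset$ it is that of~\cite[Theorem~2.2]{BLS}. Our proof uses neither of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:mono}, \ref{lem:sub} and~\ref{lem:reduction}, it is enough to show that $G(H,\F)$ is weak-strictly $\varphi$-degenerate for every marked plane graph. We use induction on $|V(H)|+|E(H)|$. If $H$ is simple, apply Theorem~\ref{thm:C} with $S=I=\emptyset$ and note that $\tau\le\varphi$.

Otherwise choose a $2$-cycle, on vertices $a$ and $c$, whose closed disc contains no other $2$-cycle. Let $A$ be the set of vertices inside it. If $A=\emptyset$, the $2$-cycle bounds a face; delete one of its edges and use induction.

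If $A\ne\emptyset$, induction applied to $H_A$ shows that $G-A$ is weak-strictly $\varphi$-degenerate. Let $K$ be the part of $H$ in the closed disc. Then $K_{\{c\}}$ is simple, and we give it the root $\{a\}$ and $I=\emptyset$. A neighbor $v\in A$ of $c$ lies on the outer face of $K_{\{c\}}$, or is light and has lost its marked face, or is hidden, by \ref{T2}--\ref{T4}. In each case its type is at most $\varphi(v)-1$. So the values of this frame, which are positive, are at most $\varphi(v)-|N(v)\cap\{a,c\}|$ for all $v\in A$. Theorem~\ref{thm:C} and Lemma~\ref{lem:cat} complete the induction.
\end{proof}

\begin{remark}\label{rem:six}
The bound $6$ for all $1$-planar graphs cannot be obtained by simply lowering the heavy types by one. Take the outer cycle $v_0v_1v_2v_3v_4$ and one interior vertex $y$, with faces $[v_0\,v_1\,y]$, $[v_3\,v_4\,y]$, $[v_4\,v_0\,y]$ and a marked face $[v_1\,v_2\,v_3\,y]$. Let all vertices be heavy, let the root be the loaded edge $v_4v_0$, and let $I=\{v_2\}$. With the lowered types, $G-S$ is a $K_4$ in which every value is $3$.
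\end{remark}

\section{Proof of Theorem~\ref{thm:C}}

\subsection{Conventions and the deletion rule}
Let $X\subseteq V(H)$ be such that $S-X$ is a path. We make $H_X$ into a frame as follows. Its root is $S-X$. A loaded edge stays loaded if it survives together with its apex. Its independent set is $I'=(I\setminus X)\cup J$, where $J$ is a set of vertices of $\pa(H_X)\setminus(S\cup I)$ that we specify; by default $J=\emptyset$. Primes refer to this frame.

By \ref{T1} and \ref{T2}, a surviving hidden vertex stays hidden or reaches the outer face. Hence $\tau'\le\tau$. We say that $v$ \emph{absorbs} $m$ if $\tau(v)-\tau'(v)\ge m$.

\begin{lemma}[deletion rule]\label{lem:R}
Let $X\subseteq\pa(H)$ and $v\notin S\cup X$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $v\notin I$ is light and lies on a marked face meeting $X$, then $v$ absorbs $1$.
\item If $v$ is interior and has a neighbor in $X$, then $v$ absorbs $1$, unless it is hidden and has no $H$-neighbor in $X$.
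\item Let $v$ be interior with an $H$-neighbor in $X$. If $v$ is heavy and not hidden, or if $v$ is light and lies on a marked face meeting $X$, then $v$ absorbs $2$.
\item If $v\in J$, then $v$ absorbs $1$. It absorbs $2$ if it is interior, or if it is light and lies on a marked face.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a), (c) and (d) follow from the table, \ref{T2} and \ref{T3}. In (b), if $v$ has an $H$-neighbor in $X$, use \ref{T2}. Otherwise $v$ lies on a marked face $[x\,c\,v\,d]$ that meets $X$ only in $x$. If $v$ is light, use (a). If $v$ is heavy, then so are $c$ and $d$, and the former diagonal $cd$ is not an edge of $S$. By \ref{T4}, $v$ is hidden or on the outer face in $H_X$, so its type drops from $7$ to at most $6$.
\end{proof}

\subsection{The minimal counterexample}
Suppose that the theorem is false. Choose a counterexample with $|V(H)\setminus S|$ minimum, subject to this with $|V(H)|$ minimum, and subject to this with $|I|$ maximum. A frame is \emph{smaller} if it precedes ours in the first two criteria. Clearly $V(H)\ne S$.

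\begin{claim}\label{cl:min}
Consider a smaller frame, with graph $G'$, root $S'$ and value function $f'$, such that $f'\ge1$ on its independent set. If $g\ge f'$ and $g\ge1$, then $G'-S'$ is weak-strictly $g$-degenerate.
\end{claim}
\begin{proof}
Outside the independent set, $f'(v)\le0$ is possible only if $v$ is heavy, has type $5$ and is the apex of two loaded edges. In that case unload one of them, so that $v$ gets value $1$. Now apply minimality and Lemma~\ref{lem:mono}.
\end{proof}

Applying Claim~\ref{cl:min} to $H_X$ with $g=f$ gives the following.

\begin{claim}\label{cl:res}
For every nonempty $X\subseteq V(H)\setminus S$, the graph $G-S-X$ is weak-strictly $f$-degenerate.
\end{claim}

\begin{claim}\label{cl:conn}
We have $|S|\ge2$, and $H$ is $2$-connected.
\end{claim}
\begin{proof}
Each component of $H$ inherits a frame with types at most $\tau$. So $H$ is connected, by Claim~\ref{cl:min}.

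Suppose that $|S|\le1$. Choose $u\in\pa(H)\setminus S$, joined to $S$ by an edge $e$ of the outer face if $|S|=1$. Apply $\Del(u)$, which leaves positive values, and move $u$ into the root. If $e$ is a base of a hidden vertex, load $e$; this compensates for the possible rise of its type from $6$ to $7$. The new frame is smaller, its values are at most the current ones, and they are positive on $I\setminus\{u\}$. Claim~\ref{cl:min} gives a contradiction. Hence $|S|\ge2$ and $|V(H)|\ge3$.

Suppose that $u$ is a cut vertex. Let $H_1$ be induced by $u$ and a component of $H-u$ meeting $S$, and let $H_2$ be induced by $u$ and the other components. Every marked face belongs to one $H_i$, so no edge of $G$ joins $H_1-u$ to $H_2-u$. The connected graph $H_1-u$ meets $\pa(H)$, so it lies in the outer face of $H_2$, and therefore $u\in\pa(H_2)$. Give $H_1$ the root $S\cap H_1$ and $H_2$ the root $(S\cap H_2)+u$, with inherited loads and independent sets. Both frames are smaller, and their types are at most $\tau$.

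By Claim~\ref{cl:min} we can first remove $V(H_1)\setminus S$. If $u\in S$, this does not change the values on $H_2-u$. If $u\notin S$, then $d=0$ on $H_2-u$, and a vertex $v$ there is left with value $\tau(v)-[v\sim u]$. In both cases Claim~\ref{cl:min} applies to $H_2$, a contradiction.
\end{proof}

Let $C$ be the outer cycle. We write it as the union of $S$ and a path $v_0v_1\cdots v_tv_{t+1}$, where $v_0$ and $v_{t+1}$ are the ends of $S$. If $|S|=3$, the middle vertex of $S$ is called $u$.

\begin{claim}\label{cl:t1}
We have $t\ge1$.
\end{claim}
\begin{proof}
Otherwise $S=v_0uv_1$ and $C$ is a triangle. Take $X=\{v_1\}$. If $uv_1$ is loaded, let $J$ consist of its apex, and otherwise let $J=\emptyset$. Every hidden vertex has base $v_0v_1$, so it is an $H$-neighbor of $v_1$. By Lemma~\ref{lem:R}(b) and (d), each $v\notin S$ absorbs $d(v)-d'(v)$. Hence $f'\le f$. A vertex of $J$ is heavy and has $d'\le3$, so its value is positive. The new frame has the same vertices outside the root and fewer vertices in total, and Claim~\ref{cl:min} gives a contradiction.
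\end{proof}

\subsection{Separations}
A \emph{separating path} is a path $P\ne S$ of $G$ from $v_i$ to $v_j$, where $i<j$, of one of two kinds:
\begin{itemize}[itemsep=0pt]
\item a single edge, with $j\ge i+2$;
\item a path with two edges whose middle vertex is interior or is $u$.
\end{itemize}
Together with the arc $v_i\cdots v_j$, it bounds a closed disc $D$. Let $A_P$ be the set of vertices in $D$ that are not on $P$.

If an edge of $P$ is a diagonal, it \emph{splits} its marked face into two triangles, exactly one of which lies in $D$. The vertex of this triangle opposite to the diagonal is the \emph{corner} of the split face. An edge of $G$ that leaves $A_P$ either is drawn in $D$ and ends on $P$, or is the other diagonal of a split face and starts at its corner. A corner is an $H$-neighbor of both ends of the splitting diagonal.

\begin{lemma}\label{lem:piece}
Let $P$ be a separating path and $A=A_P$. For $a\in A$ put
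\[
g(a)=\tau(a)-|N(a)\setminus A|-\lambda(a).
\]
If $g\ge1$, then $G[A]$ is weak-strictly $g$-degenerate.
\end{lemma}
\begin{proof}
Let $H'$ consist of the part of $H$ in $D$ together with the edges of $P$, and keep the marked faces contained in $D$. Take $P$ as the root and $I\cap A$ as the independent set. Load an edge of $P$ if it is a loaded edge of $S$ with apex in $A$, or if it splits a face whose corner is a heavy vertex of $A$.

This frame is smaller: either $P$ has a vertex outside $S$, or $P=v_0v_{t+1}$ and $u\notin D$. Its graph induces $G[A]$ on $A$. A hidden vertex in $A$ has its base on the arc $v_i\cdots v_j$ and stays hidden, so $\tau'\le\tau$.

If $a\in A$ is heavy or is not a corner, then $d'(a)=|N(a)\setminus A|+\lambda(a)$. So $f'(a)\le g(a)$, with equality for $a\in I$. Now let $a$ be a light corner. It has at least three neighbors outside $A$, so $g(a)\ge1$ implies $a\notin I$. It loses its only marked face, so its type drops by one, which pays for the one edge not counted by $d'(a)$. Again $f'(a)\le g(a)$, and Claim~\ref{cl:min} applies.
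\end{proof}

\begin{claim}\label{cl:mid}
If $|S|=3$, then $u$ has no neighbor among $v_1,\dots,v_t$.
\end{claim}
\begin{proof}
Suppose that these neighbors are $w_1,\dots,w_m$, in order, with $m\ge1$. Put $T=\{w_1,\dots,w_m\}$, $w_0=v_0$ and $w_{m+1}=v_{t+1}$.

We first show that $G[T]$ can be removed by $\Del$ operations. An edge $w_jw_l$ with $l\ge j+2$ crosses every edge $uw_i$ with $j<i<l$. Hence $l=j+2$ and $[u\,w_j\,w_{j+1}\,w_{j+2}]$ is a marked face. In this situation we call $w_{j+1}$ an \emph{ear}. The edges $uw_j$ and $uw_{j+2}$ are then uncrossed, so the ear has exactly three neighbors in $S\cup T$. It is not the apex of a loaded edge, since it is joined to $u$ by a diagonal. Within $T$, only $w_1$ can be the apex of $uw_0$, and only $w_m$ can be the apex of $uw_{m+1}$.

Remove $T$ in three groups: first the vertices of $I$ that are not heavy ears, then the other vertices that are not heavy ears, and finally the heavy ears. The \emph{cost} of $w_j$ is $d(w_j)$ plus the number of its neighbors in $T$ removed before it. We check that the cost is less than $\tau(w_j)$.
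\begin{itemize}[itemsep=0pt]
\item In the first group the cost is $d(w_j)$, and $f\ge1$.
\item In the third group the cost is at most $3$, and the type is at least $4$.
\item A light vertex of the second group has cost at most $3+\spc(w_j)$, which is less than its type.
\item Let $w_j$ be a heavy vertex of the second group, so its type is $5$. If $m=1$, its cost is $d(w_1)<5$. Let $m\ge2$. The vertices $w_i$ with $i<j$ and the load on $uw_0$ contribute at most $2$ if $j=1$. They contribute at most $1$ if $j\ge2$, because $w_j\sim w_{j-2}$ makes $w_{j-1}$ a heavy ear. The other side is symmetric, and $u$ contributes $1$. So the cost is at most $4$.
\end{itemize}

The remaining vertices of $G-S$ are partitioned by the sets $A_P$ for the separating paths $P=w_juw_{j+1}$, $0\le j\le m$. Let $a\in A_P$. If $a\in C$, then $a\not\sim u$, so $a$ is neither a corner nor the apex of a loaded edge, and $|N(a)\setminus A_P|+\lambda(a)\le2$. If $a$ is interior, this sum is at most $5$ for heavy $a$ and at most $3+\spc(a)$ for light $a$. In all cases it is less than $\tau(a)$. Lemmas~\ref{lem:piece} and~\ref{lem:cat} now remove all of $G-S$, a contradiction.
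\end{proof}

\begin{claim}\label{cl:sep}
Let $P$ be a separating path that avoids $u$, with $A_P\ne\emptyset$. Then some $a\in A_P$ satisfies $|N(a)\setminus A_P|\ge\tau(a)$. Any such vertex lies on $C$, and either it belongs to $I$, or it is heavy and has five neighbors outside $A_P$.
\end{claim}
\begin{proof}
No edge of $P$ is loaded, so $\lambda=0$ on $A_P$. If no such vertex existed, we could remove $G-S-A_P$ by Claim~\ref{cl:res} and then $G[A_P]$ by Lemma~\ref{lem:piece}. The second statement follows from the table of types, since a heavy vertex has at most $5$ neighbors outside $A_P$ and a light vertex $a$ has at most $3+\spc(a)$.
\end{proof}

\subsection{Chords and $2$-chords}

\begin{claim}\label{cl:chord}
Let $v_iv_j$ be an edge of $G$ with $j\ge i+2$ that is not an edge of $S$. Then $j=i+2$, the vertex $v_{i+1}$ is in $I$, and $v_iv_{i+2}$ is a diagonal of a marked face that contains $v_{i+1}$ and has light vertices. Consequently, a vertex of $I$ has no neighbors on $C$ except the two consecutive with it.
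\end{claim}
\begin{proof}
Apply Claim~\ref{cl:sep} to $P=v_iv_j$. The vertex $a$ has at most three neighbors outside $A_P$. So it has exactly three, it is a light vertex of $I$, and it is the corner of a face split by $P$. In particular $v_iv_j$ is a diagonal. Since this holds for every such edge, the edges $v_ia$ and $av_j$ of $H$ are edges of $C$. The last statement follows from Claim~\ref{cl:mid} and the independence of $I$.
\end{proof}

\begin{claim}\label{cl:two}
Let $y$ be an interior vertex adjacent to $v_i$ and $v_j$, where $i<j$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $j=i+1$, then the inner face at the edge $v_iv_{i+1}$ contains $y$, and it is a triangle or a marked face.
\item If $j\ge i+2$, then $j=i+2$ and $y\sim v_{i+1}$. Moreover $v_{i+1}\in I$, unless both $yv_i$ and $yv_j$ are diagonals.
\item In case (b), $y$ is the only interior vertex adjacent to both $v_i$ and $v_j$, and $\deg(v_{i+1})$ equals $3$ plus the number of diagonals among $yv_i$ and $yv_j$.
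\end{enumerate}
\end{claim}
\begin{proof}
Let $P=v_iyv_j$.

(a) Here $A_P$ has no vertex on $C$, so it is empty by Claim~\ref{cl:sep}. If both edges of $P$ belong to $H$, the triangle $v_iyv_j$ bounds a face. If one of them is a diagonal, the corner of its face must be the third vertex of $P$, so this face contains $y$ and the edge $v_iv_j$.

(b) We use induction on $j-i$. Let $a=v_l$ be the vertex given by Claim~\ref{cl:sep}, so $i<l<j$. It has at least three neighbors outside $A_P$. Either these are exactly the vertices of $P$, or $a$ is a corner. In both cases $a$ is adjacent to $y$ and to an end of $P$.

If $a\notin I$, it has five neighbors outside $A_P$. Then both edges of $P$ are diagonals and $a$ is the corner of both split faces. So $a$ is an $H$-neighbor of $v_i$ and $v_j$, and Claim~\ref{cl:chord} gives $j=i+2$.

If $a\in I$ is adjacent to both ends of $P$, Claim~\ref{cl:chord} again gives $j=i+2$. Suppose finally that $a\in I$ and, say, $a\not\sim v_j$. Then $a$ is a corner, so $ay\in E(H)$, and $j\ge l+2$. Induction applied to the path $ayv_j$ gives $v_{l+1}\in I$, contradicting independence.

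(c) Put $a=v_{i+1}$. By (a), the inner faces at $v_ia$ and $av_j$ both contain $y$, and each is a triangle or is marked. If $ay$ is a diagonal, they are both the marked face $[v_i\,a\,v_j\,y]$. Then $a$ has only two $H$-neighbors, $N(a)=\{v_i,y,v_j\}$, and $yv_i,yv_j\in E(H)$. If $ay\in E(H)$, the two faces lie on the two sides of this edge. They are then the only inner faces at $a$, and the $H$-neighbors of $a$ are $v_i$, $y$ and $v_j$. The first face is marked exactly when $yv_i$ is a diagonal, and similarly for the second. Both statements follow.
\end{proof}

Thus the neighbors of an interior vertex among $v_0,\dots,v_{t+1}$ are at most three consecutive terms of this sequence. The next claim describes the only way in which a hidden vertex could be asked to pay a second time.

\begin{claim}\label{cl:hid}
Suppose that a hidden vertex $y$ is joined to $v_i$ by a diagonal. Then $v_i$ is consecutive on $C$ with a heavy vertex $a\in I$ such that $\deg(a)=4$ and $ay\in E(H)$.
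\end{claim}
\begin{proof}
A base of $y$ has the form $v_jv_{j+1}$, and its ends are $H$-neighbors of $y$, so they differ from $v_i$. These three vertices are consecutive, and the middle one, $a$, is an end of the base. So $a$ is heavy and $ay\in E(H)$. Exactly one of the two outer vertices is joined to $y$ by a diagonal. Claim~\ref{cl:two}(b) and (c) give $a\in I$ and $\deg(a)=4$.
\end{proof}

\subsection{The final configuration}\label{sec:end}

\begin{claim}\label{cl:t2}
We have $t\ge2$.
\end{claim}
\begin{proof}
Suppose that $t=1$. Then every base contains $v_1$.

If a hidden vertex $y$ has $d(y)=5$, then $|S|=3$ and $y$ is an $H$-neighbor of $v_0$ and $v_2$. Hence $\deg(v_1)=3$ by Claim~\ref{cl:two}(c). As $v_1$ is heavy, Claim~\ref{cl:mid} gives $f(v_1)\ge2>1=\deg_{G-S}(v_1)$. This contradicts Claim~\ref{cl:res} and Lemma~\ref{lem:post}.

Otherwise every interior vertex has value at least $2$. Apply $\Del(v_1)$ and take $X=\{v_1\}$. All values stay positive, and each lowered vertex absorbs $1$ by Lemma~\ref{lem:R}(b). Claim~\ref{cl:min} gives a contradiction.
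\end{proof}

By Claims~\ref{cl:mid} and~\ref{cl:chord}, no $v_i$ is now the apex of a loaded edge, and $d(v_i)\le2$ for $1\le i\le t$. By Claim~\ref{cl:two}(b), no interior vertex is adjacent to both ends of $S$. Therefore
\begin{equation}\label{eq:d}
d(v)\le2+[\,v\text{ is heavy}\,]\qquad\text{for every }v\notin S.
\end{equation}
In particular, all values of a frame on $H_X$ with root $S$ are positive, whichever vertices we put into $J$.

In each case below we remove a nonempty set $X_0\subseteq C\setminus S$ by operations on $(G-S,f)$, each removed vertex having positive value at its turn. We then choose $X$ with $X_0\subseteq X\subseteq C\setminus S$, and a set $J$, such that:
\begin{enumerate}[label=(R\arabic*),itemsep=0pt]
\item\label{R1} each vertex of $X\setminus X_0$ ends with a value larger than its degree in $G-S-X_0$;
\item\label{R2} the set $(I\setminus X)\cup J$ is independent;
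\item\label{R3} each vertex outside $S\cup X$ absorbs the number of times it was lowered.
\end{enumerate}
By \ref{R3} and~\eqref{eq:d}, the values left on $G-S-X$ are at least $f'\ge1$. So Claim~\ref{cl:min} and Lemma~\ref{lem:post} give a contradiction.

We always choose $X$ to contain every heavy vertex of $I$ that has degree $4$ and is consecutive on $C$ with a vertex of $X_0$. By Claim~\ref{cl:hid}, a hidden vertex with a neighbor in $X_0$ then has an $H$-neighbor in $X$. By Lemma~\ref{lem:R}(b), \emph{every interior vertex that is lowered just once satisfies~\ref{R3}}.

At least one of $v_1$ and $v_2$ is in $I$. Otherwise, by Claim~\ref{cl:chord} and~\eqref{eq:d}, we could add $v_1$ to $I$, and by Lemma~\ref{lem:mono} we would still have a counterexample. Let $v_k\in I$ with $k\in\{1,2\}$. If $k=t=2$, reverse the labeling. So we may assume that $k<t$, and then $v_{k+1}\notin S\cup I$.

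\begin{claim}\label{cl:next}
We have $v_{k+2}\in I$.
\end{claim}
\begin{proof}
Suppose not. Apply $\Del(v_k)$ and put $X=X_0=\{v_k\}$. On $C$ this lowers only $v_{k+1}$ and, if $k=2$, the vertex $v_1$.

If $k=2$ and $v_1\sim v_3$, both lie on a light marked face containing $v_2$, by Claim~\ref{cl:chord}. They absorb $1$ by Lemma~\ref{lem:R}(a), and we take $J=\emptyset$. Otherwise let $J$ consist of the lowered vertices of $C$, which absorb $1$ by Lemma~\ref{lem:R}(d). Since $v_{k+2}\notin I$, Claim~\ref{cl:chord} gives~\ref{R2}. In both cases we have a contradiction.
\end{proof}

Write $v=v_k$, $s=v_{k+1}$ and $w=v_{k+2}$, so that $v,w\in I$. The vertex $s$ is not consecutive on $C$ with a vertex of $S$. By Claims~\ref{cl:mid} and~\ref{cl:chord}, $d(s)=0$ if $s$ is heavy, and $d(s)\le\spc(s)$ if $s$ is light. Hence $f(s)\ge4$, and $f(s)\ge5$ if $s$ is heavy or has a heavy neighbor. It follows that $f(s)>f(w)$.

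Both remaining reductions begin with $\DS(s,w)$. This leaves $v$ with a positive value, since $d(v)\le1$. It lowers $v_{k+3}$ if that vertex is outside $S$ and adjacent to $s$. In that case $v_{k+3}\notin I$ lies on a light marked face with $s$, and it absorbs $1$ by Lemma~\ref{lem:R}(a). The vertex $w$ will not be lowered at all. If $w$ is heavy and has degree $4$, we put it into $X$; it satisfies~\ref{R1} because it keeps its value and loses the neighbor $s$. Let $X_w=\{w\}$ in this case and $X_w=\emptyset$ otherwise.

An interior common neighbor of $v$ and $s$ lies on the inner face at $vs$, by Claim~\ref{cl:two}(a), so it is an $H$-neighbor of $v$ or $s$. Call it \emph{critical} if it is hidden, or if it is light and lies on no marked face containing $v$ or $s$. By Lemma~\ref{lem:R}(c), a common neighbor that is not critical absorbs $2$ whenever $v,s\in X$.

\begin{claim}\label{cl:crit}
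There is at most one critical vertex. It is an $H$-neighbor of $v$, and it has no other neighbor in $I$.
\end{claim}
\begin{proof}
The first two statements are clear if the inner face at $vs$ is a triangle. If this face is marked, a critical vertex must be hidden. It is not joined to $v$ by a diagonal, by Claim~\ref{cl:hid} and the independence of $I$. So it is the vertex of the face opposite to $s$.

Suppose that the critical vertex $y$ has a neighbor $z\in I\setminus\{v\}$. The vertices $v$ and $z$ are not consecutive on $C$, and $yv\in E(H)$. By Claim~\ref{cl:two}(b), the vertex between $v$ and $z$ is in $I$, which is impossible.
\end{proof}

\begin{claim}\label{cl:conf}
We have $k=2$, and there is a critical vertex adjacent to $v_1$.
\end{claim}
\begin{proof}
Suppose not. Apply $\DS(s,w)$ and then $\Del(v)$. Put $X_0=\{v,s\}$ and $X=X_0\cup X_w$. Let $J$ consist of the critical vertex, if there is one, and of $v_1$, if $k=2$. The critical vertex lies in $\pa(H_X)$ by \ref{T2}. Claims~\ref{cl:chord} and~\ref{cl:crit} and our assumption give~\ref{R2}.

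The critical vertex absorbs $2$ by Lemma~\ref{lem:R}(d). If $k=2$, then $v_1$ is lowered by $v$. It is also lowered by $s$ only if it lies on a light marked face, so Lemma~\ref{lem:R}(d) applies to it as well. All other lowered vertices were considered above. Thus~\ref{R3} holds, a contradiction.
\end{proof}

\begin{claim}\label{cl:final}
The configuration of Claim~\ref{cl:conf} is impossible.
\end{claim}
\begin{proof}
The critical vertex $y$ is adjacent to $v_1$, $v_2$ and $v_3$. We first show that $\deg(v_2)\le\tau(v_2)$, using Claim~\ref{cl:two}(c). If $y$ is light, it lies on no marked face containing $v_2$. By Claim~\ref{cl:two}(a), the inner faces at $v_1v_2$ and $v_2v_3$ are then triangles, so $\deg(v_2)=3$. If $y$ is hidden, it has base $v_1v_2$ or $v_2v_3$. Then $v_2$ is heavy, at most one of $yv_1$ and $yv_3$ is a diagonal, and $\deg(v_2)\le4=\tau(v_2)$.

Since $yv_2\in E(H)$, no marked face contains both $v_1v_2$ and $v_2v_3$. By Claim~\ref{cl:chord} we get $v_1\not\sim v_3$, $d(v_1)=1$ and $d(v_2)=0$. Also $\tau(v_1)\ge\tau(v_2)+1$: if $v_2$ is heavy, then $v_1$ has a heavy neighbor and its type is at least $5$. Hence $f(v_1)\ge\tau(v_2)$.

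Apply $\DS(v_3,v_4)$. This lowers $v_2$ to $\tau(v_2)-1$ and does not lower $v_1$, so we may apply $\DS(v_1,v_2)$ next. Now $v_2$ has value $\tau(v_2)-1$ and at most $\tau(v_2)-2$ remaining neighbors. Put $X_0=\{v_1,v_3\}$, $X=\{v_1,v_2,v_3\}\cup X_w$ and $J=\{y\}$. Then~\ref{R1} holds, and~\ref{R2} follows from Claim~\ref{cl:crit}.

By Claim~\ref{cl:two}(c), the only interior vertex lowered twice is $y$, and it absorbs $2$ by Lemma~\ref{lem:R}(d). The only vertex of $C\setminus X$ that may have been lowered is $v_5$, which was considered above. So~\ref{R3} holds, a contradiction.
\end{proof}

Claims~\ref{cl:conf} and~\ref{cl:final} cannot both hold. Hence no counterexample exists, and Theorem~\ref{thm:C} is proved. \qed

\end{document}
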